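# Intersections of Sets of Complementary Dimension under Rigid Motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A,B\subset\mathbb R^n$ have finite Hausdorff measure and positive lower density in dimensions $s$ and $t$, where $s+t=n$. This is the critical case of Mattila's intersection problem. We prove that a generic isometric copy of $B$ can meet $A$ only at points where both sets have a flat tangent. In particular, if $s$ is not an integer, then almost every copy of $B$ misses $A$. For self-similar sets with the open set condition we obtain a necessary and sufficient condition for the hitting probability to be positive. The results hold for every $n\geqslant2$ and every $s\in(0,n)$.

## 1. Introduction

Consider two Borel sets $A,B\subset\mathbb R^n$, $n\geqslant 2$, and move the second one by a rigid motion $x\mapsto gx+z$. Let $\theta$ be the Haar probability measure on $O(n)$. Up to normalisation, the probability that a randomly placed copy of $B$ hits $A$ is
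$$
I(A,B):=\int_{O(n)}\mathcal L^n\{z:A\cap(gB+z)\neq\emptyset\}\,d\theta(g)=\int_{O(n)}\mathcal L^n(A-gB)\,d\theta(g).
$$
For smooth submanifolds of dimensions $s$ and $t$, this quantity is positive exactly when $s+t\geqslant n$.

For fractal sets, the range $s+t>n$ has been studied since the 1980s. Kahane [10] and Mattila [13] proved intersection theorems in which dilations are also allowed. For rigid motions, Mattila [14] obtained such a theorem when $\max(s,t)>(n+1)/2$. His survey [16] describes later developments, and [19, 23] contain recent work in this range. If $s+t<n$ and the sets have positive lower density, a covering argument gives $I(A,B)=0$.

In this article we treat the remaining case. Throughout,
$$
s,t>0,\qquad s+t=n .
$$
Here the answer depends on the geometry of the sets and not only on their dimensions. To our knowledge, the question has been open for general pairs in which neither set is smooth. We answer it in three stages, and the main result is Theorem 1.6.

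We write $\pi_g(a,b):=a+gb$ and $\sigma*g\tau:=(\pi_g)_\#(\sigma\otimes\tau)$. Open balls are denoted by $U(x,r)$.

### 1.1 Flatness of tiling pairs

A nonzero Radon measure $\sigma$ on $\mathbb R^n$ is *$s$-regular* if, for some $C$,
$$
C^{-1}r^s\leqslant\sigma(U(x,r))\leqslant Cr^s\qquad\text{for all }x\in\operatorname{spt}\sigma,\ r>0. \tag{1.1}
$$
Put $\sigma_{x,r}(F):=r^{-s}\sigma(x+rF)$. For the measures $\tau$ and $\nu$ below, the exponent $s$ is replaced by $t$. Let $\mathcal W(\sigma)$ be the weak closure of $\{\sigma_{x,r}:x\in\operatorname{spt}\sigma,\ r>0\}$. An $s$-dimensional measure is *flat* if $s$ is an integer and the measure is a positive multiple of $\mathcal H^s$ on an $s$-plane.

**Definition 1.1.** Let $\sigma$ be $s$-regular and $\tau$ be $t$-regular, with $0$ in both supports. We call $(\sigma,\tau)$ a *tiling pair* if the following hold.

**(T1)** There is a Borel set $G\subset O(n)$ with $\theta(G)>0$ and a number $M$ such that $\sigma*g\tau=c(g)\mathcal L^n$, with $c(g)\leqslant M$, for every $g\in G$.

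**(T2)** There are $r_i\downarrow0$ such that $\sigma_{0,r_i}\to\sigma$ and $\tau_{0,r_i}\to\tau$.

**Theorem 1.2.** *If $(\sigma,\tau)$ is a tiling pair, then $s$ and $t$ are integers, and both $\mathcal W(\sigma)$ and $\mathcal W(\tau)$ contain flat measures.*

### 1.2 Singularity of rotated convolutions

**Hypothesis 1.3.** The finite Borel measure $\mu$ has positive lower and finite upper $s$-density $\mu$-a.e. The finite Borel measure $\nu$ has the same property with $t$ in place of $s$.

Recall that $\operatorname{Tan}(\mu,a)$ is the set of nonzero weak limits of $c_j\mu_{a,r_j}$, where $c_j>0$ and $r_j\downarrow0$. We call $a$ a *flat point* of $\mu$ if $\operatorname{Tan}(\mu,a)$ contains an $s$-dimensional flat measure, and similarly for $\nu$. In non-integer dimensions there are no flat points.

**Theorem 1.4.** *Assume Hypothesis 1.3. For $\theta$-a.e. $g$ there is a Lebesgue null set $N_g\subset\mathbb R^n$ with the following property: for $\mu\otimes\nu$-a.e. $(a,b)$ with $a+gb\notin N_g$, both $a$ and $b$ are flat points. In particular, if the flat points of $\mu$ or those of $\nu$ form a null set, then $\mu*g\nu$ is singular for $\theta$-a.e. $g$.*

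### 1.3 Hitting probabilities in the critical dimension

**Hypothesis 1.5.** The Borel set $A$ satisfies $\mathcal H^s(A)<\infty$ and
$$
\liminf_{r\downarrow0}r^{-s}\mathcal H^s(A\cap U(x,r))>0\qquad\text{for every }x\in A.
$$
The Borel set $B$ satisfies the same conditions with $t$ in place of $s$.

Compact Ahlfors regular sets are examples. The flat points of $A$ are by definition those of $\mathcal H^s|_A$, and likewise for $B$.

**Theorem 1.6.** *Assume Hypothesis 1.5. For $\theta$-a.e. $g$ and $\mathcal L^n$-a.e. $z$, every point of $A\cap(gB+z)$ is a flat point of both $A$ and $gB+z$. Consequently $I(A,B)=0$ if $s$ is not an integer, and more generally if one of the two sets has no flat points.*

**Corollary 1.7.** *Let $A,B$ be self-similar sets with the open set condition, of dimensions $s$ and $t$. Then $I(A,B)>0$ if and only if $s$ is an integer, $A$ lies in an $s$-plane and $B$ lies in a $t$-plane.*

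For example, the sum of the four-corner Cantor set and almost any rotated copy of it has zero area.

**Remark 1.8.** Exceptional rotations do occur. Let $D=\{\sum_{i\geqslant1}\varepsilon_i4^{-i}:\varepsilon_i\in\{0,1\}\}$. Then $(D\times D)+(2D\times 2D)$ is the unit square. The density assumption cannot simply be dropped either, since two dense $G_\delta$ sets of dimension zero meet under every rigid motion. For integer $s$, we do not prove that $I(A,B)>0$ forces $A$ and $B$ to have rectifiable subsets of positive measure.

The closest earlier results in the critical dimension are the following.

- For two rectifiable sets there is the kinematic formula [3, 3.2.48]. When $B$ is a plane, the answer is given by the Besicovitch–Federer projection theorem [15, Theorem 18.1].
- Brothers [1] extended that theorem to smooth submanifolds $B$ of homogeneous spaces. Kar [11] and Simon–Taylor [21] treated translates of smooth curved hypersurfaces and curves.
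- Peres–Simon–Solomyak [18] proved that generic projections are null for certain self-similar sets. Hovila–Järvenpää–Järvenpää–Ledrappier [6] proved a Besicovitch–Federer theorem for transversal families of maps.

The family $\{\pi_g\}$ is not transversal, because $\pi_g(a,b)=\pi_g(a',b')$ is possible only when $|a-a'|=|b-b'|$. A direct search for overlaps would thus require the distance sets of $A$ and $B$ to meet substantially, and this at the critical dimension. Our proof avoids distance sets.

### 1.4 Summary of contributions

(A) We show that a positive hitting probability produces a tiling pair of tangent measures. This uses scale-invariant distributions of tangent measures and their Palm property, which go back to Furstenberg [4], Mörters–Preiss [17] and Hochman [5]. For a self-similar set, a link between projections of positive measure and tilings appears in Kenyon [12].

(B) We prove a second contact principle (Proposition 3.2). If a small piece of a tiling sum is touched by a ball, then both sets return to the normal line, at opposite displacements. The finite difference device in its proof is the one familiar from the Darmois–Skitovich theorem.

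(C) We show that such returns cannot occur along generic normals. A rank count suffices in even dimensions. In odd dimensions one configuration survives the count, and we exclude it by comparing two different scales.

**Organisation.** Section 2 collects the tools. Theorem 1.2 is proved in Section 3, Theorem 1.4 in Section 4, and Theorem 1.6 and its corollary in Section 5. A technical lemma on normals is proved in the appendix.

## 2. Preliminaries

### 2.1 Regular measures and planes

An $s$-regular measure is comparable to $\mathcal H^s$ on its support. For fixed $C$, the measures which satisfy (1.1) and have $0$ in their support form a compact metrisable space under weak convergence. In this space, weak convergence implies convergence of the supports in the sense of Kuratowski. It follows that $\mathcal W(\sigma')\subset\mathcal W(\sigma)$ whenever $\sigma'\in\mathcal W(\sigma)$.

Let $k(\sigma)$ be the largest dimension of an affine plane contained in the support of some element of $\mathcal W(\sigma)$. Then $0\leqslant k(\sigma)\leqslant s$.

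**Lemma 2.1.** *Let $\sigma$ be $s$-regular.*

*(i) Let $u\in K$ be a density point of a measurable set $K\subset\mathbb R^d$, and let $F:K\to\operatorname{spt}\sigma$ be differentiable at $u$. Then $\operatorname{rank}DF(u)\leqslant k(\sigma)$.*

*(ii) If $\operatorname{spt}\sigma$ contains a compact set of topological dimension $s$, then $k(\sigma)=s$.*

*(iii) If $k(\sigma)=s$, then $\mathcal W(\sigma)$ contains a flat measure.*

*Proof.* (i) Let $\sigma'=\lim\sigma_{F(u),r_j}$ for some $r_j\downarrow0$. Given $v\in\mathbb R^d$, choose $u_j\in K$ with $(u_j-u)/r_j\to v$. Then $(F(u_j)-F(u))/r_j\to DF(u)v$. Hence $\operatorname{spt}\sigma'$ contains the range of $DF(u)$.

(ii) Let $X$ be the compact set. It is not purely $s$-unrectifiable. This is due to Federer [2], and we recall the reason. Otherwise, by the Besicovitch–Federer theorem, there are orthonormal coordinates in which all projections of $X$ to coordinate $s$-planes are null. Almost every translate of $X$ then consists of points with at most $s-1$ rational coordinates. The set of such points has topological dimension $s-1$ (see [8]), a contradiction.

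So $X$ contains a Lipschitz image of a subset of $\mathbb R^s$ with positive $\mathcal H^s$-measure. The area formula and (i) give $k(\sigma)=s$.

(iii) Let the support of $\sigma'\in\mathcal W(\sigma)$ contain an $s$-plane $V$. Then $\sigma'|_V=f\mathcal H^s|_V$, where $f$ is bounded above and below. Almost every $x\in V$ is a Lebesgue point of $f$ at which $\sigma'|_{\mathbb R^n\setminus V}$ has zero $s$-density [15, Theorem 6.2]. At such a point, $\sigma'_{x,r}$ converges to a flat measure as $r\downarrow0$. ∎

### 2.2 Tangent measures

We use two results of Preiss [20], in the form given in [15, Lemma 14.7 and Theorem 14.16]. Under Hypothesis 1.3, the following hold for $\mu$-a.e. $a$ and every $\sigma\in\operatorname{Tan}(\mu,a)$.

- There is $c>0$ with $\kappa(a)cr^s\leqslant\sigma(U(x,r))\leqslant cr^s$ for all $x\in\operatorname{spt}\sigma$ and $r>0$. Here $\kappa(a)$ is the ratio of the lower to the upper density at $a$.
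- For all $x\in\operatorname{spt}\sigma$ and $r>0$, one has $\sigma_{x,r}\in\operatorname{Tan}(\mu,a)$.

Let $\mathcal T(\mu,a)$ be the set of $\sigma\in\operatorname{Tan}(\mu,a)$ which have $0$ in their support and satisfy (1.1) with a sufficiently large constant $C=C(a)$. The two results immediately give the next lemma.

**Lemma 2.2.** *For $\mu$-a.e. $a$, the set $\mathcal T(\mu,a)$ is compact and contains $\mathcal W(\sigma)$ for each of its elements $\sigma$. Every sequence $r_j\downarrow0$ has a subsequence along which $\mu_{a,r_j}$ converges to an element of $\mathcal T(\mu,a)$.*

### 2.3 Normals of closed sets

Let $\psi$ be a finite convex function on $\mathbb R^n$. We call $y$ an *Alexandrov point* of $\psi$ if there is a symmetric matrix $H=D^2\psi(y)\geqslant0$ such that, as $v\to0$,
$$
\psi(y+v)=\psi(y)+\nabla\psi(y)\cdot v+\tfrac12Hv\cdot v+o(|v|^2),\qquad
\partial\psi(y+v)=\nabla\psi(y)+Hv+o(|v|). \tag{2.1}
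$$
Almost every point is an Alexandrov point [22, Theorem 14.25].

For a closed set $S$, put
$$
\psi_S(y):=\sup_{x\in S}\big(y\cdot x-\tfrac12|x|^2\big).
$$
The supremum is attained at the points of $S$ nearest to $y$, and these points belong to $\partial\psi_S(y)$.

A *normal* of $S$ is a pair $(a,e)\in S\times\mathbb S^{n-1}$ such that $U(a+he,h)\cap S=\emptyset$ for some $h>0$. A *chart* for $S$ consists of a compact set $K\subset\mathbb R^{n-1}$, a number $\rho>0$, and Lipschitz maps $a:K\to S$ and $e:K\to\mathbb S^{n-1}$. We require that $e(K)$ lie in an open hemisphere and that
$$
e(u)\cdot(x-a(u))\leqslant\frac{|x-a(u)|^2}{4\rho}\qquad\text{for all }u\in K,\ x\in S. \tag{2.2}
$$
Condition (2.2) says that $S$ misses $U(a(u)+2\rho e(u),2\rho)$. Given a chart, set
$$
\Lambda_S(u):=\{\lambda\in\mathbb R:a(u)+\lambda e(u)\in S\}.
$$

**Lemma 2.3.** *Let $S$ be the support of an $s$-regular measure. The normals of $S$ are covered by countably many charts, in each of which almost every $u\in K$ has the following properties.*

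**(N1)** *The point $u$ is a density point of $K$, the maps $a$ and $e$ are differentiable at $u$, and $Da+\rho De$ is injective there.*

**(N2)** *For some $r\in(0,\rho)$, the point $a(u)+re(u)$ is an Alexandrov point of $\psi_S$.*

**(N3)** *The set $\Lambda_S(u)$ is countable if $s\leqslant n-1$, and it equals $\{0\}$ if $s<1$.*

The rectifiability of the normal bundle is well known (see [7]). A full proof of Lemma 2.3 is given in the appendix.

## 3. Flatness of tiling pairs

In this section we prove Theorem 1.2. Fix a tiling pair $(\sigma,\tau)$ and write
$$
S=\operatorname{spt}\sigma,\qquad T=\operatorname{spt}\tau,\qquad E=S\times T,\qquad m=\sigma\otimes\tau .
$$
The measure $m$ is $n$-regular in $\mathbb R^{2n}$.

### 3.1 Fibres and good rotations

**Lemma 3.1.** *There is $N$ such that, for all $g\in G$, $z\in\mathbb R^n$ and $r>0$, the set $E\cap\pi_g^{-1}(U(z,r))$ can be covered by $N$ balls of radius $r$. In particular, each fibre of $\pi_g|_E$ has at most $N$ points.*

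*Proof.* Take any $r$-separated subset of this set. The balls of radius $r/2$ around its points are disjoint, and each has $m$-measure at least a constant times $r^n$. The map $\pi_g$ is $\sqrt2$-Lipschitz, so it sends these balls into $U(z,2r)$. By (T1), their number is bounded. ∎

For positive integers $R$ and $L$, let
$$
G_{R,L}:=\{g\in G:\ |w|\leqslant L\text{ for all }w\in E\cap\pi_g^{-1}(U(0,R))\}.
$$
This set is relatively closed in $G$. For each $R$, Lemma 3.1 gives $\bigcup_LG_{R,L}=G$.

The function $c$ is continuous on $G_{R,L}$. Indeed, on this set $c(g)=\int_{|w|\leqslant L}\varphi(\pi_gw)\,dm(w)$ for a fixed $\varphi\in C_c(U(0,R))$ with integral one.

Let $G^*$ be the set of $g\in G$ such that, for every $R$, there is $L$ for which $g$ belongs to $G_{R,L}$ and is a density point of it. Then $\theta(G\setminus G^*)=0$, and every point of $G^*$ is a density point of $G^*$.

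### 3.2 The second contact principle

**Proposition 3.2.** *Let $g\in G^*$, $(a,b)\in E$, $z=a+gb$ and $e\in\mathbb S^{n-1}$. Suppose that there are a neighbourhood $V$ of $(a,b)$ and a number $h>0$ such that*
$$
\pi_g(E\cap V)\cap U(z+he,h)=\emptyset. \tag{3.1}
$$
*Then there is $\lambda\neq0$ such that $a+\lambda e\in S$ and $b-\lambda g^{-1}e\in T$.*

*Proof.* Let $w_i=(a_i,b_i)$, $1\leqslant i\leqslant p$, be the points of $E\cap\pi_g^{-1}(z)$, with $w_1=(a,b)$. For $i\geqslant2$ put
$$
v_i:=a_i-a_1=g(b_1-b_i)\neq0 .
$$
We have to show that some $v_i$ is parallel to $e$.

*Step 1: Blow-up at $z$.* Choose disjoint closed balls $V_i$ centred at $w_i$, with $V_1\subset V$. The image of $m|_{V_i}$ under $w\mapsto(\pi_gw-z)/\varepsilon$ is at most $M\mathcal L^n$. Along some sequence $\varepsilon\downarrow0$, these images converge weakly to $F_i\mathcal L^n$ for every $i$, where $0\leqslant F_i\leqslant M$.

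The ball $U(w_1,\varepsilon)$ has mass at least a constant times $\varepsilon^n$ and is mapped into $U(0,2)$. Hence $F_1$ does not vanish a.e. By (3.1),
$$
F_1=0\quad\text{a.e. on }\{x:e\cdot x>0\}. \tag{3.2}
$$

*Step 2: Perturbing the rotation.* Choose $R>|z|$ and $L$ such that $g\in G_{R,L}$ is a density point of $G_{R,L}$. Let $\Xi$ be any antisymmetric matrix. There are antisymmetric $\Xi_\varepsilon\to\Xi$ such that $g_\varepsilon:=\exp(\varepsilon\Xi_\varepsilon)g\in G_{R,L}$. For $\varphi\in C_c(\mathbb R^n)$, property (T1) gives
$$
\varepsilon^{-n}\int\varphi\Big(\frac{\pi_{g_\varepsilon}w-z}{\varepsilon}\Big)\,dm(w)=c(g_\varepsilon)\int\varphi\,d\mathcal L^n. \tag{3.3}
$$

For small $\varepsilon$, every $w\in E$ which contributes to the left side satisfies $|w|\leqslant L$, and therefore $|\pi_gw-z|=O(\varepsilon)$. These points have total mass $O(\varepsilon^n)$. By compactness, their distance to $\{w_1,\dots,w_p\}$ tends to zero uniformly. For the contributing points in $V_i$ we thus have, uniformly,
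$$
\frac{\pi_{g_\varepsilon}w-z}{\varepsilon}=\frac{\pi_gw-z}{\varepsilon}+\Xi gb_i+o(1).
$$
Passing to the limit in (3.3), we get $\sum_iF_i(x-\Xi gb_i)=c(g)$ for a.e. $x$. After a translation in $x$, this says that for every antisymmetric $\Xi$,
$$
F_1(x)+\sum_{i=2}^pF_i(x+\Xi v_i)=c(g)\qquad\text{for a.e. }x. \tag{3.4}
$$

*Step 3: Eliminating $F_2,\dots,F_p$.* Suppose that no $v_i$ is parallel to $e$, and let $\ell>0$. For $i\geqslant2$ choose $y_i\perp v_i$ with $e\cdot y_i=\ell$, and set
$$
\Xi_i:=\frac{v_iy_i^{\top}-y_iv_i^{\top}}{|v_i|^2}.
$$
Then $y_i+\Xi_iv_i=0$. Also set $y_1:=\ell e$ and $\Xi_1:=0$. For $J\subset\{1,\dots,p\}$ write $y_J=\sum_{i\in J}y_i$ and $\Xi_J=\sum_{i\in J}\Xi_i$.

Evaluate (3.4) at $(x+y_J,\Xi_J)$, multiply by $(-1)^{|J|}$ and sum over $J$. For $i\geqslant2$, the argument of $F_i$ does not depend on whether $i\in J$, so the terms with $F_i$ cancel. The constant cancels as well. We are left with
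$$
\sum_J(-1)^{|J|}F_1(x+y_J)=0\qquad\text{for a.e. }x .
$$
If $e\cdot x>-\ell$, all terms with $J\neq\emptyset$ vanish by (3.2). Hence $F_1=0$ a.e. on $\{e\cdot x>-\ell\}$. Since $\ell$ is arbitrary, this contradicts Step 1. ∎

### 3.3 A generic common normal

By Lemma 2.1(iii), Theorem 1.2 follows once $k(\sigma)+k(\tau)=n$. For the rest of this section we assume, aiming at a contradiction, that
$$
k(\sigma)+k(\tau)\leqslant n-1. \tag{3.5}
$$
We use the charts of Lemma 2.3, written $(K,a,e,\rho)$ for $S$ and $(K',b,e',\rho')$ for $T$.

**Lemma 3.3.** *Under (3.5), one has $1\leqslant s,t\leqslant n-1$. Moreover, there are two charts, points $u_0\in K$ and $u_0'\in K'$ satisfying (N1)–(N3), a rotation $g_0\in G^*$ and a number $\lambda\neq0$ such that $g_0e'(u_0')=e(u_0)$ and*
$$
\operatorname{rank}D(a+\lambda e)(u_0)\leqslant k(\sigma),\qquad \operatorname{rank}D(b-\lambda e')(u_0')\leqslant k(\tau). \tag{3.6}
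$$

*Proof. Step 1: The map $\pi_g:E\to\mathbb R^n$ is not open for any $g\in G$.* Suppose that it is open. Take a fibre of maximal cardinality and disjoint relatively open neighbourhoods $V_i\subset E$ of its points. Over the nonempty open set $\Omega=\bigcap_i\pi_g(V_i)$, each fibre has exactly one point in each $V_i$. So $\pi_g$ maps $V_1\cap\pi_g^{-1}(\Omega)$ homeomorphically onto $\Omega$.

Consequently there are compact sets $S_1\subset S$ and $T_1\subset T$ whose product contains an $n$-cell. Topological dimension is subadditive under products and is bounded by Hausdorff dimension [8]. It follows that $S_1$ and $T_1$ have topological dimensions exactly $s$ and $t$. By Lemma 2.1(ii), this contradicts (3.5).

*Step 2: Many common normals.* Fix $g\in G^*$. By Step 1 and Lemma 3.1, there are $w\in E$ and a closed ball $V$ centred at $w$ with two properties:

- the point $z=\pi_gw$ is not interior to the compact set $Q=\pi_g(E\cap V)$;
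- for some $d>0$, the set $\pi_g(E\cap\partial V)$ misses $U(z,d)$.

The set $O_g:=U(z,d/2)\setminus Q$ is open and nonempty. Let $y\in O_g$ and $h=\operatorname{dist}(y,Q)$. A point of $Q$ nearest to $y$ lies in $U(z,d)$. We can therefore write
$$
y=\alpha+g\beta+h\omega,\qquad(\alpha,\beta)\in E\cap\operatorname{int}V,\quad|\omega|=1,
$$
where $U(y,h)$ misses $Q$. Varying $\alpha$ and $\beta$ separately shows that $(\alpha,\omega)$ is a normal of $S$ and $(\beta,g^{-1}\omega)$ is a normal of $T$. Proposition 3.2 also applies. Thus, for some pair of charts and some $(u,u')\in K\times K'$,
$$
ge'(u')=e(u),\qquad y=a(u)+gb(u')+he(u), \tag{3.7}
$$
$$
\Lambda_S(u)\cap\big(-\Lambda_T(u')\big)\text{ contains a nonzero number.} \tag{3.8}
$$

*Step 3: Null sets of pairs can be avoided.* Suppose that a null set $\mathcal N\subset K\times K'$ is given for each pair of charts. We claim that $g\in G^*$ and $y\in O_g$ can be chosen so that $(u,u')\notin\mathcal N$ in (3.7).

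On the hemispheres containing $e(K)$ and $e'(K')$, choose smooth maps $q,q'$ into $O(n)$ such that $q(\omega)$ and $q'(\omega)$ send the last coordinate vector to $\omega$. The condition $ge'(u')=e(u)$ means that
$$
g=q(e(u))\,\gamma\,q'(e'(u'))^{-1}\qquad\text{for some }\gamma\in O(n-1).
$$
So (3.7) defines a locally Lipschitz map $(u,u',\gamma,h)\mapsto(g,y)$. Its source has dimension
$$
2(n-1)+\dim O(n-1)+1=\dim O(n)+n,
$$
which is the dimension of its target. Hence the image of $\mathcal N\times O(n-1)\times(0,\infty)$ is null.

There are countably many pairs of charts. By Fubini's theorem, the union of all these images has a null section for a.e. $g$. Such a section cannot contain the open set $O_g$, which proves the claim.

*Step 4: Choice of the null sets.* First let $\mathcal N$ consist of the pairs for which one of (N1)–(N3) fails at $u$ or at $u'$. By (N3) and (3.8), neither $s$ nor $t$ is less than $1$. Thus $1\leqslant s,t\leqslant n-1$, and the sets $\Lambda_S(u)$ and $\Lambda_T(u')$ are countable for a.e. $u$ and $u'$.

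Put $K_\lambda=\{u\in K:\lambda\in\Lambda_S(u)\}$ and $K'_\lambda=\{u'\in K':\lambda\in\Lambda_T(u')\}$. Consider the pairs $(u,u')$ for which there is $\lambda\in\Lambda_S(u)\cap(-\Lambda_T(u'))$ such that $u$ is not a density point of $K_\lambda$. They form the projection of a Borel set, hence a measurable set. If $\Lambda_T(u')$ is countable, the section of this set at $u'$ is a countable union of null sets. So the set is null. The same holds with the roles of $u$ and $u'$ exchanged.

Add these two sets to $\mathcal N$ and apply Step 3 again. We obtain $g_0,u_0,u_0'$ and $\lambda\neq0$ such that $u_0\in K_\lambda$ and $u_0'\in K'_{-\lambda}$ are density points of these sets. The map $a+\lambda e$ sends $K_\lambda$ into $S$, and $b-\lambda e'$ sends $K'_{-\lambda}$ into $T$. Lemma 2.1(i) now gives (3.6). ∎

### 3.4 Proof of Theorem 1.2

We keep the assumption (3.5) and the data of Lemma 3.3. Write $a_0,e_0,b_0,e_0'$ for the values of the chart maps at $u_0$ and $u_0'$.

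*Step 1: The rank count.* By Lemma 2.1(i) and (3.6), both $Da$ and $Da+\lambda De$ have rank at most $k(\sigma)$ at $u_0$. The injective map $Da+\rho De$ is a linear combination of these two. Hence $2k(\sigma)\geqslant n-1$, and likewise $2k(\tau)\geqslant n-1$. If $n$ is even, this already contradicts (3.5). We are left with the case
$$
n=2k+1,\qquad k(\sigma)=k(\tau)=k<n-1 .
$$

The situation is symmetric under $(\sigma,\tau,g,\lambda)\mapsto(\tau,\sigma,g^{-1},-\lambda)$, so we may assume that $\lambda<0$.

*Step 2: The function $x\mapsto e_0\cdot x$ has a strict local maximum on $S$ at $a_0$.* Take $r$ from (N2), and let $y=a_0+re_0$ and $H=D^2\psi_S(y)$. By (2.2), we have $a(u)\in\partial\psi_S(a(u)+r'e(u))$ for all $u\in K$ and $r'\in(0,\rho)$. The second expansion in (2.1) therefore gives, at $u_0$,
$$
He_0=0,\qquad Da=H(Da+rDe).
$$

The kernels of $Da$ and of $Da+\lambda De$ have dimension at least $k$. By (N1), $De$ is injective on each of them, and it takes values in $e_0^\perp$. On the image of the first kernel under $De$, the matrix $H$ vanishes. On the image of the second, $H$ acts as multiplication by
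$$
\kappa:=\frac{|\lambda|}{|\lambda|+r}\in(0,1).
$$
The two images are therefore independent, and together they span the $2k$-dimensional space $e_0^\perp$. It follows that $H\leqslant\kappa I$.

Let $x=a_0+\zeta\in S$. By the definition of $\psi_S$,
$$
\psi_S(y+\zeta)\geqslant(y+\zeta)\cdot x-\tfrac12|x|^2=\psi_S(y)+y\cdot\zeta+\tfrac12|\zeta|^2 .
$$
Comparing this with the first expansion in (2.1), we find
$$
r\,e_0\cdot\zeta\leqslant-\tfrac12(1-\kappa)|\zeta|^2+o(|\zeta|^2).
$$
This proves the assertion.

*Step 3: Sharp maxima at small scales.* By Step 2, there are a closed ball $D$ with centre $a_0$ and radius $\delta$, and a number $\eta>0$, such that
$$
e_0\cdot(x-a_0)\leqslant-4\eta\qquad\text{on }(S\cap D)\setminus U(a_0,\delta/2).
$$
By (T2), the sets $r_i^{-1}S$ converge to $S$. For large $i$, the set $r_i^{-1}S$ therefore satisfies the same inequality with $-3\eta$ in place of $-4\eta$, and it contains a point of $D$ within distance $\eta$ of $a_0$.

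Put
$$
\Omega:=\{\omega\in\mathbb S^{n-1}:|\omega-e_0|<\eta/\delta\},\qquad h_i(v):=\max_{x\in S\cap r_iD}v\cdot x .
$$
For large $i$ and all $\omega\in\Omega$, the maximum defining $h_i(\omega)$ is attained only in the interior of $r_iD$.

The function $h_i$ is convex and $1$-homogeneous, and it differs from a linear function by at most $r_i\delta|v|$. Testing the nonnegative measure $\Delta h_i$ against a fixed cutoff function, and using homogeneity, we get
$$
\int_{\mathbb S^{n-1}}\operatorname{tr}D^2h_i\,d\mathcal H^{n-1}\leqslant C_nr_i\delta\longrightarrow0. \tag{3.9}
$$

Since $g_0$ is a density point of $G^*$ and $g_0e_0'=e_0$, the set $\{g\in G^*:ge_0'\in\Omega\}$ contains a compact set of positive measure. Its image $Y\subset\Omega$ under $g\mapsto ge_0'$ has positive surface measure. By (3.9), we can fix a large $i$ and a set $Y_1\subset Y$ of positive measure, consisting of Alexandrov points of $h_i$, such that
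$$
0\leqslant D^2h_i(\omega)\leqslant\tfrac12\rho' I\qquad\text{for }\omega\in Y_1. \tag{3.10}
$$
For $\omega\in Y_1$, the unique maximiser is $\alpha(\omega):=\nabla h_i(\omega)\in S$.

*Step 4: The contradiction.* Let $\omega=ge_0'\in Y_1$, where $g\in G^*$, and write $\alpha=\alpha(\omega)$. Suppose that $\alpha+\zeta\in S$ and that $\zeta$ and $v$ are small. Then $\alpha+\zeta\in r_iD$, so by (3.10),
$$
(\omega+v)\cdot(\alpha+\zeta)\leqslant h_i(\omega+v)\leqslant(\omega+v)\cdot\alpha+\tfrac12\rho'|v|^2 .
$$
The choice $v=\zeta/\rho'$ gives $\omega\cdot\zeta\leqslant-|\zeta|^2/(2\rho')$.

If $b_0+\zeta'\in T$, then (2.2) gives $\omega\cdot g\zeta'\leqslant|\zeta'|^2/(4\rho')$. Put $\xi=\zeta+g\zeta'$. Since $|\zeta'|^2\leqslant2|\xi|^2+2|\zeta|^2$, the two bounds add up to
$$
\omega\cdot\xi\leqslant\frac{|\xi|^2}{2\rho'} .
$$
This is condition (3.1) at the point $(\alpha,b_0)$, with direction $\omega$ and $h=\rho'$. By Proposition 3.2, there is $\ell\neq0$ such that
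$$
\alpha(\omega)+\ell\omega\in S,\qquad b_0-\ell e_0'\in T .
$$

The set $\Lambda_T(u_0')$ is countable. Hence a single value of $\ell$ works for all $\omega$ in a set $Y_2\subset Y_1$ of positive measure. Applying (2.2) to the point $b_0-\ell e_0'\in T$, we see that $\ell>0$ or $\ell\leqslant-4\rho'$. In both cases, $D^2h_i(\omega)+\ell I$ is invertible by (3.10).

So the map $\omega\mapsto\alpha(\omega)+\ell\omega$ from $Y_2$ into $S$ has rank $n-1$ at each density point in $Y_2$. Lemma 2.1(i) gives $k(\sigma)\geqslant n-1$, contrary to Step 1. Thus (3.5) is false, and Theorem 1.2 is proved. ∎

## 4. Singularity of rotated convolutions

Assume Hypothesis 1.3. For $M\in\mathbb N$, let $W_M$ be the set of triples $(a,b,g)$ such that
$$
\limsup_{j\to\infty}\int\varphi\,d\big(\mu_{a,2^{-j}}*g\nu_{b,2^{-j}}\big)\leqslant M\int\varphi\,d\mathcal L^n\qquad\text{for all }0\leqslant\varphi\in C_c(\mathbb R^n).
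$$
It suffices to test countably many $\varphi$, so $W_M$ is a Borel set.

### 4.1 Construction of a tiling pair

**Proposition 4.1.** *Suppose that the conclusions of Lemma 2.2 hold for $\mu$ at $a$ and for $\nu$ at $b$, and that $G=\{g:(a,b,g)\in W_M\}$ has positive measure. Then $\mathcal T(\mu,a)\times\mathcal T(\nu,b)$ contains a tiling pair.*

*Proof.* Let
$$
\mathcal X:=\{(\sigma,\tau)\in\mathcal T(\mu,a)\times\mathcal T(\nu,b):\ \sigma*g\tau\leqslant M\mathcal L^n\text{ for all }g\in G\}.
$$
For $\varphi\geqslant0$, the integral $\int\varphi\,d(\sigma*g\tau)$ is lower semicontinuous in $(\sigma,\tau)$. Hence $\mathcal X$ is compact, and it contains every limit point of $(\mu_{a,2^{-j}},\nu_{b,2^{-j}})$.

For $x=(\sigma,\tau)\in\mathcal X$, write $m_x=\sigma\otimes\tau$, and let $f_{x,g}$ be the density of $\sigma*g\tau$. For $w=(w_1,w_2)\in\operatorname{spt}m_x$, define
$$
x_w:=(\sigma_{w_1,1},\tau_{w_2,1}),\qquad Zx:=(\sigma_{0,1/2},\tau_{0,1/2}).
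$$
Then $x_w\in\mathcal X$, and $Z$ is a homeomorphism of $\mathcal X$. Since $s+t=n$,
$$
f_{Z^jx_w,g}(z)=f_{x,g}(\pi_gw+2^{-j}z). \tag{4.1}
$$

*Step 1: An invariant measure.* Fix $\bar x\in\mathcal X$, let $m=m_{\bar x}$, and let $U$ be the open unit ball of $\mathbb R^{2n}$. Define probability measures on $\mathcal X$ by
$$
P_J(\Phi):=\frac1{J\,m(U)}\sum_{j=1}^J\int_U\Phi(Z^j\bar x_w)\,dm(w).
$$
Let $P$ be a weak limit point as $J\to\infty$. It is $Z$-invariant.

Fix $0\leqslant\chi\in C_c(\mathbb R^{2n})$ with $\chi=1$ on $U$, and put
$$
R\Phi(x):=\int\chi(w)\Phi(x_w)\,dm_x(w).
$$
If $\Phi$ is continuous, then so is $R\Phi$. Indeed, $(x,w)\mapsto\Phi(x_w)$ is continuous on the closed set $\{(x,w):w\in\operatorname{spt}m_x\}$, and it extends continuously to $\mathcal X\times\mathbb R^{2n}$.

For continuous $\Phi\geqslant0$, Fubini's theorem and the lower regularity of $m$ give
$$
\begin{aligned}
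\int_UR\Phi(Z^j\bar x_w)\,dm(w)&=\int\Phi(Z^j\bar x_{w'})\Big(2^{jn}\int_U\chi(2^j(w'-w))\,dm(w)\Big)dm(w')\\
&\geqslant c\int_{|w'|<1-2^{-j}}\Phi(Z^j\bar x_{w'})\,dm(w'),
\end{aligned}
$$
where $c>0$ does not depend on $j$ or $\Phi$. Averaging over $j$ and passing to the limit, we obtain
$$
P(\Phi)\leqslant c^{-1}P(R\Phi). \tag{4.2}
$$
Both sides are integrals of $\Phi$ against finite Borel measures on $\mathcal X$. So (4.2) holds for every Borel $\Phi\geqslant0$.

*Step 2: Constant densities.* For $g\in G$, let
$$
\operatorname{osc}_g(x):=\inf_{\beta\in\mathbb Q}\int_{|z|<1}|f_{x,g}(z)-\beta|\,dz .
$$
This is a bounded Borel function of $(x,g)$. Fix $g$, and let $\Phi$ be the indicator of the set of $x$ for which $\operatorname{osc}_g(Z^jx)$ does not tend to zero as $j\to\infty$.

Let $x\in\mathcal X$. Since $(\pi_g)_\#m_x\ll\mathcal L^n$, the point $\pi_gw$ is a Lebesgue point of $f_{x,g}$ for $m_x$-a.e. $w$. By (4.1), $\Phi(x_w)=0$ for these $w$. Thus $R\Phi\equiv0$, and (4.2) gives $P(\Phi)=0$. By invariance and dominated convergence,
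$$
P(\operatorname{osc}_g)=P(\operatorname{osc}_g\circ Z^j)\longrightarrow0 .
$$
Hence, $P$-a.s., $\operatorname{osc}_g(Z^{-j}x)=0$ for every $j$. This means that $f_{x,g}$ is a.e. constant on $\mathbb R^n$.

By Fubini's theorem, $P$-a.e. $x$ satisfies (T1) on a subset of $G$ of full measure. By the Poincaré recurrence theorem, $P$-a.e. $x$ satisfies (T2). ∎

### 4.2 Proof of Theorem 1.4

Let $W=\bigcup_MW_M$. Let $F$ be the Borel set of pairs $(a,b)$ for which $\{g:(a,b,g)\in W\}$ has positive measure. For $\mu\otimes\nu$-a.e. $(a,b)\in F$, Proposition 4.1 provides a tiling pair in $\mathcal T(\mu,a)\times\mathcal T(\nu,b)$. By Theorem 1.2 and Lemma 2.2, both $a$ and $b$ are then flat points.

By Fubini's theorem, for $\theta$-a.e. $g$,
$$
\mu\otimes\nu\,\{(a,b)\notin F:(a,b,g)\in W\}=0. \tag{4.3}
$$
Fix such a $g$. By Lebesgue's differentiation theorem, there is a null Borel set $N_g$ such that, for $z\notin N_g$, the measures $r^{-n}(\mu*g\nu)(z+r\,\cdot)$ converge weakly to a finite multiple of $\mathcal L^n$ as $r\downarrow0$. For $z=a+gb$, these measures are exactly $\mu_{a,r}*g\nu_{b,r}$.

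So $a+gb\notin N_g$ implies $(a,b,g)\in W$. By (4.3), almost every such pair lies in $F$, and therefore consists of two flat points. ∎

## 5. Hitting probabilities in the critical dimension

*Proof of Theorem 1.6.* Apply Theorem 1.4 to $\mu=\mathcal H^s|_A$ and $\nu=\mathcal H^t|_{-B}$, and fix $g$ outside the exceptional set. Let $X$ be the set of $(a,b)\in A\times(-B)$ such that $a$ or $b$ is not a flat point. Then $X\setminus\pi_g^{-1}(N_g)$ is $\mu\otimes\nu$-null.

By Hypothesis 1.5, $\mu\otimes\nu$ has positive lower $n$-density at every point of $A\times(-B)$. Hence every $\mu\otimes\nu$-null subset of this product is $\mathcal H^n$-null [15, Theorem 6.9]. Since $\pi_g$ is Lipschitz, the set
$$
\pi_g(X)\subset N_g\cup\pi_g\big(X\setminus\pi_g^{-1}(N_g)\big)
$$
is Lebesgue null.

Let $z\notin\pi_g(X)$, and suppose that $x=gy+z$ with $x\in A$ and $y\in B$. Then $z=\pi_g(x,-y)$, so $(x,-y)\notin X$. Isometries preserve flat points. Therefore $x$ is a flat point of both $A$ and $gB+z$. ∎

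*Proof of Corollary 1.7.* Under the open set condition, $\mathcal H^s|_A$ and $\mathcal H^t|_B$ satisfy the regularity bounds (1.1) for $r\leqslant1$ (see [9]). So Hypothesis 1.5 holds.

If $I(A,B)>0$, then Theorem 1.6 provides a flat point $x\in A$. By regularity, there are $r_j\downarrow0$ such that $A\cap U(x,r_j)$ lies within distance $o(r_j)$ of an $s$-plane. This set contains a similar copy of $A$ whose diameter is comparable to $r_j$. Thus $A$ itself lies within distance $o(1)$ of a sequence of $s$-planes, and so it lies in an $s$-plane. The same argument applies to $B$.

Conversely, suppose that $A$ lies in an $s$-plane and $B$ lies in a $t$-plane. Each set has positive measure in its plane. For a.e. $g$, the map $(x,y)\mapsto x-gy$ is an affine isomorphism from the product of the two planes onto $\mathbb R^n$. For these $g$ we have $\mathcal L^n(A-gB)>0$. ∎

## Appendix A. Proof of Lemma 2.3

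*Step 1: Charts and (N1).* Let $N_\rho$ be the closed set of pairs $(a,e)\in S\times\mathbb S^{n-1}$ such that $e\cdot(x-a)\leqslant|x-a|^2/(4\rho)$ for all $x\in S$. Every normal lies in $N_{1/i}$ for some $i\in\mathbb N$.

Let $(a,e),(\tilde a,\tilde e)\in N_\rho$, and put $p=a+\rho e$ and $\tilde p=\tilde a+\rho\tilde e$. Adding the two defining inequalities gives
$$
(\tilde e-e)\cdot(\tilde a-a)\geqslant-\frac{|\tilde a-a|^2}{2\rho}.
$$
Hence $(\tilde p-p)\cdot(\tilde a-a)\geqslant\frac12|\tilde a-a|^2$, and so
$$
|\tilde a-a|\leqslant2|\tilde p-p|,\qquad|\tilde e-e|\leqslant3|\tilde p-p|/\rho. \tag{A.1}
$$
Moreover, $e\cdot(\tilde p-p)\leqslant e\cdot(\tilde a-a)\leqslant|\tilde p-p|^2/\rho$. Combining this with the symmetric inequality and with (A.1), we get
$$
|e\cdot(\tilde p-p)|\leqslant4|\tilde p-p|^2/\rho. \tag{A.2}
$$

Take a small compact neighbourhood of a point $(a_*,e_*)$ in $N_\rho$, and let $u$ be the orthogonal projection of $p$ to $e_*^\perp$. By (A.1) and (A.2), the map $(a,e)\mapsto u$ is bi-Lipschitz on this neighbourhood. Its inverse is a chart, and countably many such charts cover all normals.

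Almost every $u\in K$ is a density point at which $a$ and $e$ are differentiable. At such a point, $Dp=Da+\rho De$ is injective, and by (A.2) its range is $e(u)^\perp$. This proves (N1).

*Step 2: (N2) and (N3).* By [3, 3.1.16], we may discard a null set and split $K$ into countably many compact pieces, on each of which $(a,e)$ agrees with a $C^1$ map defined on $\mathbb R^{n-1}$. On one such piece, put
$$
\Phi(u,\lambda):=a(u)+\lambda e(u),\qquad J(u,\lambda):=\det\big[\,Da(u)+\lambda De(u)\ \big|\ e(u)\,\big].
$$
For a.e. $u$, the polynomial $J(u,\cdot)$ does not vanish at $\rho$, so it has finitely many zeros. On the set $\{J\neq0\}$, the map $\Phi$ is a local diffeomorphism.

The part of $\{J\neq0\}$ which $\Phi$ sends to non-Alexandrov points of $\psi_S$ is therefore Lebesgue null. Fubini's theorem gives (N2).

Similarly, the set $\Gamma=\{J\neq0\}\cap\Phi^{-1}(S)$ has $\sigma$-finite $\mathcal H^s$-measure. If $s<n-1$, its projection to the $u$-variable is null, so almost every section $\Gamma_u$ is empty. If $s=n-1$, almost every section is countable by Eilenberg's inequality [15, Theorem 7.7]. In both cases $\Lambda_S(u)$ is countable for a.e. $u$.

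Finally, let $s<1$. Then $Da=0$ a.e. by Lemma 2.1(i). Hence $J(u,\lambda)=(\lambda/\rho)^{n-1}J(u,\rho)\neq0$ for all $\lambda\neq0$. Since $s<n-1$, almost every $\Gamma_u$ is empty, and so $\Lambda_S(u)=\{0\}$. ∎
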